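\documentclass[10pt]{amsart}

\usepackage[colorlinks=true]{hyperref}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\dt}{{\Delta t}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Operator splitting for the BO equation: a short proof]
{A short convergence proof for operator splitting for the Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that Godunov and Strang splitting for the
  Benjamin--Ono equation converge in $L^2$ with orders one and two.
  The proof rests on one bilinear estimate and one $L^2$ energy
  estimate. It requires the solution to lie in $H^2$ and $H^3$,
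  respectively, in place of the spaces $H^{5/2}$ and $H^{9/2}$ used by
  Dutta, Holden, Koley, and Risebro.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this note is the error of operator splitting for the
Benjamin--Ono equation
\begin{equation}
  \label{eq:main}
  u_t=uu_x+Hu_{xx},\quad 0\le t\le T,\qquad u|_{t=0}=u_0,
\end{equation}
a model for long internal waves in deep water \cite{Benjamin,Ono}. The
unknown is real-valued, and $x$ ranges over $\R$ or over
$\T=\R/2L\Z$. In both cases the Hilbert transform $H$ is the Fourier
multiplier with symbol $-i\operatorname{sign}\xi$. The problem is
globally well posed in $H^s(\R)$ for $s\ge1$ by Tao \cite{Tao}, and for
$s\ge0$ by Ionescu and Kenig \cite{IonescuKenig}. Molinet
\cite{Molinet} obtained the same in $H^s(\T)$ for $s\ge 1/2$.

Put $Au=Hu_{xx}$ and $B(u)=uu_x$, and let $\Phi_B^t$ be the solution
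operator of Burgers' equation $u_t=B(u)$. One step of length $h$ of
\emph{Godunov splitting} and of \emph{Strang splitting} is given by
\begin{equation}
  \label{eq:schemes}
  \Pi^h=e^{hA}\circ\Phi_B^h
  \qquad\text{and}\qquad
  \Psi^h=e^{hA/2}\circ\Phi_B^h\circ e^{hA/2},
\end{equation}
respectively. With $t_n=n\dt$, the Godunov approximation is
\begin{equation*}
  u_{n+1}=\Pi^\dt(u_n),\qquad
  u_\dt(t)=\Pi^{t-t_n}(u_n)\quad\text{for } t_n\le t<t_{n+1}.
\end{equation*}
The Strang approximation is defined in the same way with $\Psi$ in
place of $\Pi$.

Dutta, Holden, Koley, and Risebro \cite[Thms.~2.3 and 2.4]{DHKR} showed
that the $L^2$ error is $O(\dt)$ for Godunov splitting if $u$ is
bounded in $H^{5/2}$, and $O(\dt^2)$ for Strang splitting if $u$ is
bounded in $H^{9/2}$. Their method is that of Holden, Lubich, and
Risebro \cite{HLR}, which goes back to \cite{JahnkeLubich,Lubich}. The
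local error is expanded into quadrature errors, these are bounded by
Lie commutators, and the local errors are propagated by the exact flow.
A second method, with two time variables, was introduced for the KdV
equation by Holden, Karlsen, Risebro, and Tao \cite{HKRT}. Tokumasu
\cite{Tokumasu} extended it to general dispersion relations. For
\eqref{eq:main} with data in $H^s$, he obtains first order in $H^{s-2}$
if $s>7/2$, and second order in $H^{s-6}$ if $s>15/2$. The recent paper
\cite{ABCM} concerns a different splitting, in which the Benjamin--Ono
flow is itself a substep.

We prove both theorems of \cite{DHKR}, with $H^2$ and $H^3$ in place of
$H^{5/2}$ and $H^{9/2}$. The function $v=e^{-tA}u$ solves an equation
$v'=Q_t(v)$ with $Q_t$ quadratic. In this variable each scheme solves
the same equation \emph{exactly}, except that on each step the
parameter $t$ in $Q_t$ is frozen: at the left endpoint for Godunov
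splitting, and at the midpoint for Strang splitting. Now $v$ solves the
frozen equation up to $O(\dt)$. In the midpoint case an explicit
modification of $v$, equal to $v$ at the grid points, solves it up to
$O(\dt^2)$. An $L^2$ energy estimate turns these defects into error
bounds. Thus we need neither an expansion of the local error nor
Lipschitz dependence for \eqref{eq:main}, and the approximate solution
is never estimated beyond $H^2$. The commutator calculations of
\cite{DHKR} reduce to the fact that $\xi\abs{\xi}$ has a Lipschitz
derivative.

The tools we combine are known. The variable $e^{-tA}u$ is the basis of
Lawson's methods \cite{Lawson} and of the KdV integrator in
\cite{HofmanovaSchratz}. Up to a unitary factor, $s\mapsto Q_s(u_0)$ is
the integrand of the quadrature rules in \cite{HLR,DHKR}. Gy\"ongy and
Krylov \cite{GyongyKrylov} analyzed splitting by viewing it as the
exact solution of a time-changed equation. The modification of $v$ is
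the near-identity transformation of averaging theory \cite{SVM}, and
the energy estimate is the usual weak--strong estimate for Burgers'
equation, cf.~\cite{Dafermos}. The function $\Omega$ below is the
resonance function of the well-posedness theory, cf.~\cite{IonescuKenig}.
The idea of using the error bound inductively to exclude shocks is
taken from \cite{HKRT,HLR}.

Section~\ref{sec:op} contains the statements and a lemma on Burgers'
equation. Godunov splitting is treated in Section~\ref{sec:godunov},
and Strang splitting in Section~\ref{sec:strang}.

\section{Operator splitting}
\label{sec:op}

We treat the line and the circle together; on the circle, constants may
also depend on $L$. For integers $k\ge0$ we use the norm
$\norm{f}_{H^k}^2=\sum_{j\le k}\|\partial_x^jf\|_{L^2}^2$. The operator
$A$ has symbol $i\omega(\xi)$, where $\omega(\xi)=\xi\abs{\xi}$ is real
and odd. Hence $e^{tA}$ preserves real-valued functions and every $H^k$
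norm. We use that $H^k$ is an algebra for $k\ge1$, and that
\begin{equation}
  \label{eq:interp}
  \norm{f_x}_{L^\infty}\le\norm{f}_{L^2}^{1/4}\norm{f}_{H^2}^{3/4}
  \le\norm{f}_{H^2}.
\end{equation}
The latter follows from
$\norm{f_x}_{L^\infty}^2\le\norm{f_x}_{L^2}\norm{f_{xx}}_{L^2}$ and
$\norm{f_x}_{L^2}^2\le\norm{f}_{L^2}\norm{f_{xx}}_{L^2}$.

If $u_0\in H^s$ with $s\ge2$, then \eqref{eq:main} has a unique
solution in $C([0,T];H^s)$ for every $T$ \cite{Tao,Molinet}. This fact
serves only to provide the solution $u$ in the following statements.

\begin{theorem}[Godunov splitting]
  \label{thm:one}
  Let $u\in C([0,T];H^2)$ solve \eqref{eq:main}, with
  $\norm{u(t)}_{H^2}\le\rho$ on $[0,T]$. There are positive constants
  $\overline{\dt}$ and $C_1$, depending only on $\rho$ and $T$, such
  that for $\dt\le\overline{\dt}$ the Godunov approximation is defined
  on $[0,T]$, all its Burgers steps are classical, and
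  \begin{equation*}
    \norm{u_\dt(t)-u(t)}_{L^2}+\norm{u_\dt(t)-u(t_n)}_{L^2}\le C_1\dt
  \end{equation*}
  whenever $t\le T$ and $t_n\le t<t_{n+1}$.
\end{theorem}

\begin{theorem}[Strang splitting]
  \label{thm:two}
  Let $u\in C([0,T];H^3)$ solve \eqref{eq:main}, with
  $\norm{u(t)}_{H^3}\le\rho$ on $[0,T]$. There are positive constants
  $\overline{\dt}$ and $C_2$, depending only on $\rho$ and $T$, such
  that for $\dt\le\overline{\dt}$ the Strang approximation is defined
  on $[0,T]$, all its Burgers steps are classical, and
  \begin{equation*}
    \norm{u_\dt(t)-u(t)}_{L^2}\le C_2\dt^2,\qquad 0\le t\le T.
  \end{equation*}
\end{theorem}

Since $H^{5/2}\subset H^2$ and $H^{9/2}\subset H^3$, these statements
contain Theorems~2.3 and~2.4 of \cite{DHKR}. What we need to know about
the Burgers step can be read off from the characteristics.

\begin{lemma}
  \label{lem:burgers}
  Let $f\in H^2$, $\norm{f_x}_{L^\infty}\le K$, and $Kh\le1/2$. Then
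  $q(t)=\Phi_B^t(f)$ is a classical solution for $0\le t\le h$, it
  belongs to $C^1([0,h];L^2)$, and
  \begin{equation*}
    \norm{q(t)}_{H^2}\le e^{5Kt}\norm{f}_{H^2}.
  \end{equation*}
\end{lemma}

\begin{proof}
  The map $y\mapsto x=y-tf(y)$ has derivative $J=1-tf'(y)$, and
  $\abs{J-1}\le Kt\le1/2$. It is therefore a $C^1$ diffeomorphism, and
  $q(x,t)=f(y)$ defines the classical solution. We have $q_x=f'/J$ and
  $q_{xx}=f''/J^3$. Both $J$ and $J^{-1}$ are at most
  $(1-Kt)^{-1}\le e^{2Kt}$, so
  \begin{equation*}
    \norm{q(t)}_{H^2}^2=\int\bigl(f^2J+(f')^2J^{-1}+(f'')^2J^{-5}\bigr)\,dy
    \le e^{10Kt}\norm{f}_{H^2}^2.
  \end{equation*}
  In particular $q_t=qq_x$ is bounded in $L^2$. Thus $q$ is Lipschitz
  in time with values in $L^2$, and by interpolation continuous with
  values in $H^1$. Hence $q_t=qq_x\in C([0,h];L^2)$.
\end{proof}

\section{Godunov splitting}
\label{sec:godunov}

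The lemmas of this section apply to both schemes. The value
$u_\dt(t^*)$ at a time $t^*\in(0,T]$ is the result of finitely many
splitting steps, of which the last may be shorter than $\dt$. We
therefore work with an arbitrary grid
\begin{equation*}
  0=t_0<t_1<\dots<t_N=t^*,\qquad t_{n+1}-t_n\le\dt,
\end{equation*}
and estimate $u_N-u(t_N)$. No constant will depend on the grid. Set
$\theta_n=t_n$ for Godunov splitting and $\theta_n=(t_n+t_{n+1})/2$ for
Strang splitting. Both schemes \eqref{eq:schemes} then read
\begin{equation}
  \label{eq:step}
  u_{n+1}=e^{(t_{n+1}-\theta_n)A}\,
  \Phi_B^{t_{n+1}-t_n}\bigl(e^{(\theta_n-t_n)A}u_n\bigr).
\end{equation}

For $s\in\R$ introduce the symmetric bilinear map
\begin{equation*}
  Q_s(f,g)=\tfrac12e^{-sA}\bigl((e^{sA}f)(e^{sA}g)\bigr)_x,
\end{equation*}
and write $Q_s(f)=Q_s(f,f)=e^{-sA}B(e^{sA}f)$. From now on a prime
denotes $d/dt$. If $u\in C([0,T];H^k)$ solves \eqref{eq:main} and
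$k\ge2$, then $v(t)=e^{-tA}u(t)$ satisfies
\begin{equation}
  \label{eq:v}
  v'=Q_t(v),\qquad v\in C([0,T];H^k)\cap C^1([0,T];H^{k-1}).
\end{equation}
Its counterpart for the scheme is defined by $w(0)=u_0$ and
\begin{equation*}
  w(t)=e^{-\theta_nA}\,\Phi_B^{t-t_n}\bigl(e^{\theta_nA}w(t_n)\bigr),
  \qquad t_n\le t\le t_{n+1}.
\end{equation*}
Comparison with \eqref{eq:step} gives $w(t_n)=e^{-t_nA}u_n$ for all
$n$. As long as the Burgers steps are covered by
Lemma~\ref{lem:burgers}, we therefore have
\begin{equation}
  \label{eq:w}
  w'=Q_{\theta_n}(w)\ \text{ on }[t_n,t_{n+1}],\qquad
  \norm{u_n-u(t_n)}_{L^2}=\norm{w(t_n)-v(t_n)}_{L^2}.
\end{equation}

To compare \eqref{eq:v} with \eqref{eq:w} we need to know how $Q_s$
depends on $s$.

\begin{lemma}
  \label{lem:bilinear}
  Let $j,k\ge0$ be integers and $f,g\in H^{j+k+1}$. Then
  $s\mapsto Q_s(f,g)$ belongs to $C^k(\R;H^j)$, and
  \begin{equation*}
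    \norm{\partial_s^kQ_s(f,g)}_{H^j}
    \le C_{j,k}\norm{f}_{H^{j+k+1}}\norm{g}_{H^{j+k+1}},\qquad s\in\R.
  \end{equation*}
\end{lemma}

\begin{proof}
  With $\hat f(\xi)=\int e^{-i\xi x}f\,dx$ and
  $\Omega(a,b)=\omega(a+b)-\omega(a)-\omega(b)$, we have
  \begin{equation*}
    \widehat{Q_s(f,g)}(\xi)=\frac{i\xi}{4\pi}\int
    e^{-is\Omega(\xi-\eta,\eta)}\hat f(\xi-\eta)\hat g(\eta)\,d\eta.
  \end{equation*}
  On $\T$, replace $\frac1{2\pi}\int d\eta$ by
  $\frac1{2L}\sum_{\eta\in(\pi/L)\Z}$. The derivative of $\omega$ is
  $2\abs{\xi}$, so
  \begin{equation*}
    \abs{\Omega(a,b)}=\Bigl|\int_0^a2\bigl(\abs{b+y}-\abs{y}\bigr)\,dy\Bigr|
    \le2\abs{a}\abs{b}.
  \end{equation*}
  Each $s$-derivative multiplies the integrand by $-i\Omega$. Defining
  $F$ and $G$ by $\hat F=\abs{\xi}^k|\hat f|$ and
  $\hat G=\abs{\xi}^k|\hat g|$, we obtain
  \begin{equation*}
    \bigl|\partial_s^k\widehat{Q_s(f,g)}(\xi)\bigr|
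    \le2^{k-1}\abs{\xi}\,\widehat{FG}(\xi).
  \end{equation*}
  The estimate follows, since
  $\norm{FG}_{H^{j+1}}\le C\norm{F}_{H^{j+1}}\norm{G}_{H^{j+1}}$. The
  majorant is independent of $s$, so dominated convergence justifies
  the differentiation and gives continuity in $s$.
\end{proof}

Next we show that a function which almost solves the frozen equation
stays close to $w$. It suffices that \emph{one} of the two functions is
bounded in $H^2$.

\begin{lemma}
  \label{lem:stability}
  Let $m\le N$, and let $w,z\colon[0,t_m]\to H^1$ belong to
  $C^1([t_n,t_{n+1}];L^2)$ for each $n<m$. Assume that $w(0)=z(0)$ and
  \begin{equation*}
    w'=Q_{\theta_n}(w),\qquad \norm{z'-Q_{\theta_n}(z)}_{L^2}\le\delta
    \qquad\text{on }[t_n,t_{n+1}],\ n<m.
  \end{equation*}
  If either $w$ or $z$ is bounded by $M$ in $H^2$, then
  \begin{equation*}
    \norm{w(t)-z(t)}_{L^2}^2\le Te^{(M+1)T}\delta^2,\qquad 0\le t\le t_m.
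  \end{equation*}
\end{lemma}

\begin{proof}
  On $[t_n,t_{n+1}]$ put $a=e^{\theta_nA}w$ and $b=e^{\theta_nA}z$.
  Integration by parts gives
  \begin{equation*}
    2\bigl\langle Q_{\theta_n}(w)-Q_{\theta_n}(z),w-z\bigr\rangle_{L^2}
    =\int(a^2-b^2)_x(a-b)\,dx=\int\frac{a_x+b_x}{2}\,(a-b)^2\,dx.
  \end{equation*}
  Since $\int(a-b)_x(a-b)^2\,dx=0$, we may replace $(a_x+b_x)/2$ by
  either $a_x$ or $b_x$. One of these is bounded by $M$, by
  \eqref{eq:interp}. Hence $E=\norm{w-z}_{L^2}^2$ satisfies
  \begin{equation*}
    E'\le ME+2\delta\sqrt E\le(M+1)E+\delta^2
  \end{equation*}
  on each step. As $E$ is continuous and $E(0)=0$, Gronwall's
  inequality applies.
\end{proof}

We can now prove first-order convergence and, at the same time, that no
shocks form.

\begin{lemma}
  \label{lem:first}
  Let $u$ be as in Theorem~\ref{thm:one}. There are positive constants
  $\overline{\dt}\le1$, $M$, and $\gamma$, depending only on $\rho$ and
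  $T$, such that the following holds for both schemes when
  $\dt\le\overline{\dt}$. Every Burgers step is covered by
  Lemma~\ref{lem:burgers}, and
  \begin{equation*}
    \norm{w(t)}_{H^2}\le M,\qquad\norm{w(t)-v(t)}_{L^2}\le\gamma\dt,
    \qquad 0\le t\le t_N.
  \end{equation*}
\end{lemma}

\begin{proof}
  By \eqref{eq:v} and Lemma~\ref{lem:bilinear} with $(j,k)=(0,1)$,
  \begin{equation*}
    \norm{v'-Q_{\theta_n}(v)}_{L^2}=\norm{Q_t(v)-Q_{\theta_n}(v)}_{L^2}
    \le C_{0,1}\rho^2\dt\qquad\text{on }[t_n,t_{n+1}].
  \end{equation*}
  Apply Lemma~\ref{lem:stability} with $z=v$, which is bounded by
  $\rho$ in $H^2$. If the first $m$ Burgers steps are covered by
  Lemma~\ref{lem:burgers}, we get
  \begin{equation}
    \label{eq:first}
    \norm{w(t)-v(t)}_{L^2}\le\gamma\dt,\qquad 0\le t\le t_m,
  \end{equation}
  where $\gamma$ depends only on $\rho$ and $T$.

  Set $K=\rho+1$ and $M=\rho e^{5KT}$, and choose $\overline{\dt}$ with
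  $K\overline{\dt}\le1/2$ and $\gamma\overline{\dt}(M+\rho)^3\le1$. We
  show by induction on $m$ that the first $m$ Burgers steps are covered
  by Lemma~\ref{lem:burgers}, and that
  $\norm{w(t)}_{H^2}\le\rho e^{5Kt}$ on $[0,t_m]$. This is clear for
  $m=0$. If it holds for some $m<N$, the next Burgers step starts from
  \begin{equation*}
    f=e^{\theta_mA}v(t_m)+e^{\theta_mA}\bigl(w(t_m)-v(t_m)\bigr).
  \end{equation*}
  Applying \eqref{eq:interp} to each term and using \eqref{eq:first},
  we find
  \begin{equation*}
    \norm{f_x}_{L^\infty}\le\rho+(\gamma\dt)^{1/4}(M+\rho)^{3/4}\le K.
  \end{equation*}
  So Lemma~\ref{lem:burgers} covers this step too, and gives
  $\norm{w(t)}_{H^2}\le e^{5K(t-t_m)}\norm{w(t_m)}_{H^2}\le\rho e^{5Kt}$
  on $[t_m,t_{m+1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
  Lemma~\ref{lem:first} and \eqref{eq:w} give
  $\norm{u_\dt(t^*)-u(t^*)}_{L^2}\le\gamma\dt$ for every $t^*\le T$.
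  Moreover, $\norm{u_t}_{L^2}\le\rho+\rho^2$ by \eqref{eq:main} and
  \eqref{eq:interp}. Hence
  $\norm{u(t^*)-u(t_n)}_{L^2}\le(\rho+\rho^2)\dt$ whenever
  $0\le t^*-t_n\le\dt$, and the theorem follows.
\end{proof}

\section{Strang splitting}
\label{sec:strang}

Let $u$ be as in Theorem~\ref{thm:two}, let $\theta_n$ be the midpoint
of $[t_n,t_{n+1}]$, and let $\dt\le\overline{\dt}$ with
$\overline{\dt}$ from Lemma~\ref{lem:first}. Dots denote derivatives of
$Q_s$ with respect to $s$, and $C$ denotes constants depending only on
$\rho$ and $T$.

The defect $Q_t(v)-Q_{\theta_n}(v)$ of $v$ has leading term
$(t-\theta_n)\dot Q_t(v)$. To cancel it, define
\begin{equation*}
  z=v+pg,\qquad g(t)=\dot Q_t(v(t)),\qquad
  p(t)=\tfrac12(t-t_n)(t_{n+1}-t)\ \text{ on }[t_n,t_{n+1}].
\end{equation*}
Then $0\le p\le\dt^2/8$ and $p'=\theta_n-t$. Since $p$ vanishes at the
grid points, $z(t_n)=v(t_n)$ for all $n$.

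\begin{lemma}
  \label{lem:defect}
  On each interval $[t_n,t_{n+1}]$ the function $z$ takes values in
  $H^1$, is $C^1$ with values in $L^2$, and satisfies
  \begin{equation*}
    \norm{z'-Q_{\theta_n}(z)}_{L^2}\le C\dt^2.
  \end{equation*}
\end{lemma}

\begin{proof}
  By \eqref{eq:v} we have $v\in C([0,T];H^3)\cap C^1([0,T];H^2)$.
  Lemma~\ref{lem:bilinear} with $(j,k)=(2,0)$ and $(1,1)$ gives
  $\norm{v'}_{H^2}\le C$ and $\norm{g}_{H^1}\le C$, and so
  $\norm{z}_{H^1}\le C$. The same lemma with $(j,k)=(0,1)$ and $(0,2)$
  shows that $\dot Q_s\colon H^2\times H^2\to L^2$ and
  $\ddot Q_s\colon H^3\times H^3\to L^2$ are uniformly bounded and
  strongly continuous in $s$. The product rule therefore yields
  $g\in C^1([0,T];L^2)$, with
  \begin{equation*}
    g'=\ddot Q_t(v)+2\dot Q_t(v,v'),\qquad\norm{g'}_{L^2}\le C.
  \end{equation*}
  Now $z'=Q_t(v)+(\theta_n-t)\dot Q_t(v)+pg'$, and by bilinearity
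  $Q_{\theta_n}(z)=Q_{\theta_n}(v)+pQ_{\theta_n}(g,v+z)$. Subtracting,
  \begin{equation*}
    z'-Q_{\theta_n}(z)
    =\bigl[Q_t(v)+(\theta_n-t)\dot Q_t(v)-Q_{\theta_n}(v)\bigr]
    +p\,\bigl[g'-Q_{\theta_n}(g,v+z)\bigr].
  \end{equation*}
  The first bracket is a Taylor remainder of $s\mapsto Q_s(v(t))$, with
  $t$ fixed. Its $L^2$ norm is at most
  $\dt^2\sup_s\|\ddot Q_s(v(t))\|_{L^2}\le C\dt^2$. The second bracket
  is bounded by $C$ in $L^2$, by Lemma~\ref{lem:bilinear} with
  $(j,k)=(0,0)$, and its coefficient $p$ is at most $\dt^2/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  By Lemma~\ref{lem:first}, all Burgers steps are classical and $w$ is
  bounded by $M$ in $H^2$. By Lemma~\ref{lem:defect}, we may apply
  Lemma~\ref{lem:stability} to $w$ and $z$ with $\delta=C\dt^2$. Since
  $z(t_N)=v(t_N)$, we conclude from \eqref{eq:w} that
  \begin{equation*}
    \norm{u_\dt(t^*)-u(t^*)}_{L^2}=\norm{w(t_N)-z(t_N)}_{L^2}\le C_2\dt^2.
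    \qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  The proofs use only that $\omega$ is real and odd and has a Lipschitz
  derivative. Both theorems thus hold for every such dispersion
  relation, with constants that also depend on $\omega$. An example is
  the intermediate long wave equation, where
  $\omega(\xi)=\xi^2\coth(d\xi)-\xi/d$ with $d>0$.
\end{remark}

\end{document}
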